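# Exponential families with cubic variance function in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cumulants of a natural exponential family with polynomial variance function are derivative polynomials, like those of the tangent. On the real line, Morris classified the families whose variance function is quadratic, and Letac and Mora those where it is cubic. In higher dimension, Casalis, Hassairi and Letac described particular subclasses.

We show that in every dimension, a family whose variance function has degree at most three is a product of Wishart families and simple cubic families. The proof uses the first-order operators that produce derivative polynomials, and an analog of the secant attached to the boundary of the domain of means. The statement fails in degree four.

## 1. Introduction

The tangent and the secant satisfy
$$\tan'=1+\tan^2,\qquad \sec'=\tan\cdot\sec ,\tag{1}$$
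so their successive derivatives are given by polynomials in $t=\tan$, the derivative polynomials of Hoffman [9]. Josuat-Vergès [10] studied them as iterates of the operators $(1+t^2)\frac{d}{dt}$ and $(1+t^2)\frac{d}{dt}+at$, the second one corresponding to $\sec^a$.

These equations also have a meaning in statistics. The secant is a Laplace transform, and $k=\log\sec$ satisfies $k''=V(k')$ with $V(t)=1+t^2$. One calls $V$ the variance function of the associated exponential family. Morris [16] found that there are six types of families on $\mathbb R$ with $\deg V\le2$, and Letac and Mora [13] found six more with $\deg V=3$.

On $\mathbb R^d$ the variance function is a matrix, and the classification problem goes back to Letac [12]. Casalis solved it when $V$ is homogeneous quadratic [2], which gives the Wishart families, and when $V$ is *simple quadratic* [3], i.e. $a\,m\otimes m$ plus affine terms. See [17] for recent geometric work on the latter class. In degree three, Hassairi [6] obtained the *simple cubic* families by letting $GL_{d+1}(\mathbb R)$ act on the simple quadratic ones. They were studied further by Hassairi and Zarai [8] and by Hassairi and Letac [7]. All these works prescribe the shape of $V$. To our knowledge, it was not known whether other irreducible cubic families exist, even for $d=2$.

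Our aim is to prove that there are no others (Theorem 2.3). As in [10], we compute with the operators, and our proof involves an analog of the secant. In (1), the secant is a power of $1+t^2$, and its logarithmic derivative is a polynomial of lower degree than $V$. In several variables, every irreducible factor of $\det V$ has this property. We use a factor that vanishes on the boundary of the domain of means, and there are three cases:

- There is no boundary. Then $V$ is quadratic.
- The boundary has a flat piece. Then $V$ is quadratic or simple cubic (Proposition 4.3).
- The boundary has a curved piece. Then $V$ is quadratic (Proposition 4.6).

Section 2 introduces the operators and the secants. Section 3 treats degree two, which we need beyond the cases covered by [2, 3]. Section 4, the main part of the article, treats degree three.

## 2. Derivative polynomials in several variables

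### 2.1. Definitions

Let $E$ be a real vector space of dimension $d$, and $\mu$ a positive measure on $E$ that is not carried by an affine hyperplane. Suppose that the interior $\Theta\subset E^*$ of the set where $k(\theta)=\log\int e^{\theta(x)}\mu(dx)$ is finite is nonempty.

**Definition 2.1.** The *natural exponential family* generated by $\mu$ consists of the laws $e^{\theta(x)-k(\theta)}\mu(dx)$, $\theta\in\Theta$. The map $k'$ is a diffeomorphism from $\Theta$ onto the *domain of means* $M$, and the *variance function* $V(m):E^*\to E$ is defined by $k''=V(k')$. The family is *cubic* if $V$ is a polynomial of degree at most three. It is *irreducible* if it is not a product of two families along a decomposition $E=E_1\oplus E_2$.

Every cubic family is a product of irreducible cubic ones. We denote by $T$ and $A$ the homogeneous parts of $V$ of degrees three and two.

**Definition 2.2.** A family is *simple cubic* if, for all $u\in E^*$,
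$$V(m)(u,u)=\lambda(m)\,u(m)^2+u(m)\,u(Lm)+B(m)(u,u)+C(u,u),\tag{2}$$
where $\lambda$, $L$, $B$ are linear (possibly zero) and $C$ is constant. It is a *Wishart family* if, after a translation, $E$ is a simple Euclidean Jordan algebra and some generating measure has Laplace transform $\det(-\theta)^{-p}$.

Proposition 4.7 shows that in the irreducible case, (2) gives exactly the class of [6].

**Theorem 2.3.** *A natural exponential family is cubic if and only if it is a product of simple cubic families and Wishart families.*

For example, suppose that $V$ is homogeneous of degree three. Each factor then has variance $\lambda(m)\,m\otimes m$, which has rank one. So the family is a product of one-dimensional inverse Gaussian families.

### 2.2. Operators and logarithmic derivatives

From now on the family is cubic. For a vector field $Z$, we write $D_Z$ for the derivative along $Z$, and $Z(F)$ or $ZF$ when it is applied to a function $F$. For affine functions $a,b$ on $E$, let
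$$V(a,b)=V(da,db),\qquad X_a=V\,da .$$
In the coordinate $\theta$, the operator $X_a$ is the derivative in the direction $da$. So the *derivative polynomials* $X_{a_1}\cdots X_{a_n}a_0$ are the cumulants, and they are symmetric in $a_0,\dots,a_n$. For $n=2$ this gives
$$X_aV(b,c)=X_bV(a,c),\qquad\text{or equivalently}\qquad D_{X_a}X_b=V\,d\big(V(a,b)\big).\tag{3}$$
Polynomial identities that hold on $M$ hold on all of $E$.

A field $P$ of endomorphisms of $E$ is called *self-adjoint* if $PV$ is symmetric. On $M$ this refers to the scalar product $V(m)^{-1}$, so $P(m)$ is diagonalizable. For this scalar product, the orthogonal of $X_a$ is $\ker da$.

**Lemma 2.4.** *If the family is irreducible, every constant self-adjoint $P$ is scalar.*

*Proof.* The matrix $k''(\theta)$ is block diagonal along the eigenspaces of $P$ for every $\theta$. So the Laplace transform factorizes along these spaces. ∎

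**Lemma 2.5.** *Let $\varphi$ be a smooth function on $M$, $Y=V\,d\varphi$ and $N=dY$. Then $N$ is self-adjoint and*
$$D_YV=NV-V\varphi''V.\tag{4}$$

*Proof.* We have $NVu=(D_{Vu}V)\,d\varphi+V\varphi''Vu$. The first term equals $(D_YV)u$ by (3). ∎

We can now define the analog of the second equation in (1).

**Proposition 2.6.** *Let $f$ be an irreducible factor of $\det V$, with multiplicity $j$. Then $Y_f=V\,df/f$ is a polynomial vector field of degree at most two, and*
$$(j-1)\,Y_f(f)+\operatorname{tr}(Vf'')\equiv0\pmod f.\tag{5}$$

*Proof.* From (4) we get $Y(\log\det V)=\operatorname{tr}N-\operatorname{tr}(V\varphi'')$. With $\varphi=a$ affine, this shows that $X_a\log\det V$ is a polynomial. Hence $f$ divides $X_af$, which is the first claim. With $\varphi=\log|f|$, we have $f\operatorname{tr}(V\varphi'')=\operatorname{tr}(Vf'')-Y_f(f)$. Comparing the poles along $f=0$ gives (5). ∎

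Thus $X_a(f^sF)=f^s\big(X_a+sY_f(a)\big)F$. When $V=f=1+t^2$, this is the operator used in [10] for $\sec^{2s}$.

### 2.3. The boundary of the domain of means

We use the following theorem [1, Theorem 9.2]: $M$ is the interior of the convex hull of the support of $\mu$ if and only if $|k'(\theta)|\to\infty$ whenever $\theta$ tends to a point of $\partial\Theta$. The limit argument below is in the spirit of [15].

**Proposition 2.7.** *The set $M$ is convex. Each $x\in\partial M$ is the mean of a law $P_x$ carried by $\overline M$, with covariance $V(x)$. The affine space $E_x=x+\operatorname{Im}V(x)$ has dimension less than $d$. If $V(x)\neq0$, then $P_x$ generates a family on $E_x$ whose variance function is the restriction of $V$.*

*Proof.* The fields $X_a$ commute. So the system $k_x''=V(k_x')$, $k_x'(0)=x$, $k_x(0)=0$ has a holomorphic solution, continuous in $x$, on a ball whose radius is uniform for bounded $x$.

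If $x=k'(\theta)$, then $k_x=k(\theta+\cdot)-k(\theta)$ near $0$. By Landau's theorem, the Laplace transform of a positive measure on $\mathbb R$ is singular at the finite ends of its interval of convergence. So $\Theta$ contains the real ball of that radius around $\theta$. Hence $|k'|\to\infty$ at $\partial\Theta$, and the quoted theorem applies.

Let $m\in M$ tend to $x\in\partial M$. The Laplace transforms $e^{k_m}$ converge on a fixed ball. So the laws converge to a law $P_x$ on $\overline M$, with Laplace transform $e^{k_x}$ near $0$. Its affine hull is $E_x$, and it is carried by every supporting hyperplane of $M$ at its mean $x$. The last claim follows from $k_x''=V(k_x')$. ∎

## 3. Degree two via a Lie algebra of operators

Casalis proved that an irreducible family with homogeneous quadratic variance function is a Wishart family ([2], see also [14]). We reduce to this case with classical arguments on prolongations of linear Lie algebras [5, 11], which we give in full.

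**Proposition 3.1.** *If the family is irreducible and $T=0$, then it is simple quadratic or Wishart.*

*Proof.* We may assume $d\ge2$ and $A\ne0$. Take the origin in $M$ and identify $E^*$ with $E$ so that $V(x)=I+B(x)+A(x)$. Let $A(x,y)$ be the polarization of $A$. We have
$$X_uX_vV(w,z)=2\langle A(Vu,Vv)w,z\rangle+V\big(dV(u,v),dV(w,z)\big).$$
The symmetry of this derivative polynomial gives, at every point,
$$\langle A(Vu,Vv)w,z\rangle=\langle A(Vw,Vz)u,v\rangle.\tag{6}$$

Let $G$ be the identity component of the group of $\gamma\in GL(E)$ such that $A(\gamma x)=\gamma A(x)\gamma^{\mathsf T}$, and let $\mathfrak g$ be its Lie algebra. By (6) at the origin, $G$ is stable under transposition. By (6) at $m$ and at the origin, $V(m)\in G$ for all $m\in M$. Hence $dX_u=(D_{X_u}V)V^{-1}$ takes its values in $\mathfrak g$.

By Lemma 2.4, a symmetric matrix commuting with $\mathfrak g$ is scalar. Suppose that a skew matrix $J\neq0$ commutes with $\mathfrak g$. Then $J^2$ is a nonzero scalar, and $J$ commutes with every $k''(\theta)$. Moving $J$ from one argument of $k'''$ to another changes the sign, so three moves give $k'''=0$. This contradicts $A\ne0$. Hence $\mathfrak g$ acts irreducibly on $E_{\mathbb C}$.

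*Suppose first that $\mathfrak g_{\mathbb C}$ contains a map $x\mapsto\phi(x)e$ of rank one.* Then
$$2\phi(x)A(e,x)=e\otimes A(x)\phi+A(x)\phi\otimes e,$$
so $A(x)\phi=\phi(x)N_\phi x$ with $N_\phi$ linear. The same holds for each $\psi$ in the orbit $G\phi$, which is connected and spans $E^*_{\mathbb C}$.

The symmetry of $A(x)$ gives $\phi(x)\psi(N_\phi x)=\psi(x)\phi(N_\psi x)$. So $\psi$ is a left eigenvector of $N_\phi$ when it is not proportional to $\phi$, and then in all cases by continuity. The eigenvalue is a constant $a$ on the orbit, hence $N_\phi=aI$. Transporting this by $G$ gives $A(x)=a\,x\otimes x$.

*Suppose now that there is no such map.* Let $\mathfrak L=\bigoplus_{i\ge-1}\mathfrak L_i$ be the Lie algebra of polynomial fields $Z$ such that $dZ$ takes its values in $\mathfrak g$. Here $\mathfrak L_i$ consists of the fields that are homogeneous of degree $i+1$. The fields $Z_u(x)=A(x)u$ lie in $\mathfrak L_1$.

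The condition on $Z$ is a linear differential system with constant coefficients. Its symbol $v\mapsto v\otimes\xi \bmod\mathfrak g_{\mathbb C}$ is injective for every complex $\xi\ne0$. By Cramer's rule the maximal minors of the symbol annihilate $Z$. By the Nullstellensatz, so do all derivatives of some fixed order. Thus $\dim\mathfrak L<\infty$.

The Killing form $K$ of $\mathfrak L$ is nondegenerate. Otherwise its kernel, being a nonzero ideal, contains a nonzero constant field. It then contains all constant fields by irreducibility, and so all linear fields $S=dZ_u(x)$. But $\operatorname{ad}S^{\mathsf T}$ is the adjoint of $\operatorname{ad}S$ for the natural scalar product on tensors, so $K(S,S^{\mathsf T})>0$ if $S\ne0$.

It follows that $\dim\mathfrak L_i=\dim\mathfrak L_{-i}$, so $\mathfrak L_2=0$ and $\dim\mathfrak L_1=d$. The kernel of $u\mapsto Z_u$ is $G$-invariant, hence zero. Therefore $\mathfrak L_1=\{Z_u\}$.

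The form $\langle B(x)y,z\rangle$ is a third cumulant, so it is symmetric and $B(x)=dX_x(0)\in\mathfrak g$. Hence the field $B(x)x$ lies in $\mathfrak L_1$, and equals $2A(x)c$ for some $c$. By (6), $B(x)=2A(c,x)$. After a translation we thus have $V=A+C$ with $C$ constant.

Now the linear terms of (3), with (6), show that $A(v,w)Cu$ is symmetric in $u,v,w$. So the field $A(x)Cx$ has differential $3A(x,\cdot)Cx\in\mathfrak g$, and lies in $\mathfrak L_2=0$. Hence $Z_{Cu}=0$ for all $u$, so $C=0$, and Casalis's theorem applies. ∎

## 4. Degree three via the boundary

In this section the family is irreducible. If $M=E$, then $V(tx)>0$ for all real $t$, and $T=0$. So we assume $M\ne E$.

By Proposition 2.7, $\partial M$ is a topological hypersurface contained in $\{\det V=0\}$. The singular points of this zero set have dimension at most $d-2$. So there are an irreducible factor $f$ of $\det V$ and a small connected open piece $\Sigma$ of $\partial M$ such that $df\ne0$ on $\Sigma$, and $M=\{f>0\}$ near $\Sigma$. A polynomial vanishing on an open subset of $\Sigma$ is divisible by $f$. We call $\Sigma$ *flat* if $\deg f=1$, and *curved* otherwise.

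### 4.1. Two lemmas

For an affine function $\ell$ positive on $M$, let $Y=X_\ell/\ell$ and $N=dY$. Then (4) reads
$$D_YV=NV+Y\otimes Y.\tag{7}$$

**Lemma 4.1.** *Suppose that $V(\ell,\ell)=c\ell+\lambda\ell^2$, with $c$ constant and $\lambda$ affine. Let $g=Y(\lambda)$. Then*
$$X_\lambda=NY-\lambda Y,\qquad V(\lambda,\lambda)=Y(g)-\lambda g,\qquad Y''(Y,Y)=2gY.\tag{8}$$
*In particular, $g=0$ if and only if $\lambda$ is constant.*

*Proof.* Differentiating $Y(\ell)=c+\lambda\ell$ gives $d\ell\circ N=\lambda\,d\ell+\ell\,d\lambda$. Applying $V$ gives the first identity, since $N$ is self-adjoint. Applying $d\lambda$ to it gives the second. By (7), $D_YX_\lambda=NX_\lambda+gY$. Substituting the first identity in both sides gives the third. ∎

**Lemma 4.2.** *Let $Y=Y_f$ and $N=dY$. Suppose that $f$ is a polynomial in some affine functions $\sigma$, all of which satisfy $d\sigma\circ N=\rho\,d\sigma$ with the same constant $\rho$. Then $N=\rho I$.*

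*Proof.* We have $df\circ N=\rho\,df$, so $NY=\rho Y$. Differentiating gives $Y''(Y,\cdot)=\rho N-N^2$, whence $Y''(Y,Y)=0$. Since $Y''$ is constant, another differentiation gives $Y''(Y,N\cdot)=0$, that is $(\rho N-N^2)N=0$. As $N$ is diagonalizable on $M$, we get $N^2=\rho N$, and $N=0$ if $\rho=0$.

Assume $\rho\ne0$. Differentiating $Y''(Y,\cdot)=0$ gives $Y''(N\cdot,\cdot)=0$. Hence $N(m')N(m)=\rho N(m)$ for all $m,m'$. So $E_1=\operatorname{Im}N$ is a constant subspace, on which $N=\rho I$.

Let $u,v\in E^*$ vanish on $E_1$. Then $NX_u=0$, so $d\sigma(X_u)=0$ for all $\sigma$, and (4) gives $D_YV(u,v)=0$. On each coset of $E_1$, the field $Y$ is $\rho$ times a radial field. So the polynomial $V(u,v)$ is constant on these cosets, and (3) gives $ND_{X_u}X_v=0$.

Differentiating $NX_v=0$ along $X_u$ now gives $Y''(X_u,X_v)=0$. The $X_u$ span a complement of $E_1$, so $Y''=0$. Thus $N$ is constant, and Lemma 2.4 applies. ∎

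### 4.2. Flat boundaries

**Proposition 4.3.** *If $\Sigma$ is flat, then $T=0$ or the family is simple cubic.*

*Proof.* Write $\ell=f$. Then $Y=X_\ell/\ell$ is a polynomial field of degree at most two.

We first show that $p=Y(\ell)$ is constant on the hyperplane $\ell=0$. If $j>1$, it vanishes there by (5). If $j=1$, the kernel of $V$ at a generic point of the hyperplane is spanned by $d\ell$. Since $V\,dp=\ell NY$ vanishes there, $dp$ is proportional to $d\ell$. So in both cases $V(\ell,\ell)=c\ell+\lambda\ell^2$ with $\lambda$ affine.

Suppose that $\lambda$ is constant. Then $N=\lambda I$ by Lemma 4.2. If $\lambda\neq0$, we choose the origin so that $Y=\lambda x$, and the cubic terms of (7) give $3T=T$. If $\lambda=0$, then $Y\otimes d\ell$ is a constant self-adjoint map of rank one, so $d=1$ and $V$ is affine.

Suppose now that $\lambda$ is not constant, so that $g\ne0$. Let $\bar\lambda=d\lambda$ and $R(x)=\frac12Y''(x,x)$. There are four steps.

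*Step 1: a field of projections.* Let $\mathcal N\subset E_{\mathbb C}$ be the Zariski closure of the cone over $Y(M)$. It is irreducible, and it contains $R(x)=\lim_{t\to\infty} t^{-2}Y(tx)$ for every $x$. By (8),
$$R(y)=\bar\lambda(y)\,y\qquad(y\in\mathcal N).\tag{9}$$
For generic $m\in M$, the vector $e=Y/g$ is a smooth point of $\mathcal N$, and $\bar\lambda(e)=1$. Let $E_1$ be the real tangent space of $\mathcal N$ at $e$, and
$$\Pi=R'(e)-e\otimes\bar\lambda .$$
The image of $\Pi$ lies in $E_1$, since $R$ takes its values in $\mathcal N$ and fixes $e$. By (9), $\Pi$ is the identity on $E_1$. Differentiating the first identity of (8) gives $g\Pi=dX_\lambda-N^2+\lambda N$, which is self-adjoint. So $\Pi$ is the orthogonal projection onto $E_1$.

Since $X_\lambda=NY-\lambda Y$ lies in $E_1$, the form $\bar\lambda$ vanishes on $\ker\Pi$. Thus $R'(e)$ has eigenvalue $2$ on $e$, eigenvalue $1$ on $E_1\cap\ker\bar\lambda$, and eigenvalue $0$ on $\ker\Pi$.

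*Step 2: the cone $\mathcal N$ is linear.* Let $w\in E_1\cap\ker\bar\lambda$ and $z=R(w)$. Apply (9) to
$$y_s=R(e+sw)=e+sw+s^2z .$$
The coefficient of $s^2$ gives $\Pi z=0$, hence $\bar\lambda(z)=0$ and $Y''(e,z)=0$. The next two coefficients give $Y''(w,z)=R(z)=0$.

The terms of degree four in (7) are
$$D_RT=R'T+R\otimes R.\tag{10}$$
On the line $y_s+tz$, the field $R$ is constant and equal to $y_s$. Write $T(y_s+tz)=\sum_i T_it^i$. By Euler's relation, (10) becomes
$$\big(3-i-R'(y_s)\big)T_i=R'(z)T_{i-1}+\delta_{i0}\,y_s\otimes y_s .\tag{11}$$
For small $s$, the number $3$ is not an eigenvalue of $R'(y_s)$, and $2$ is a simple eigenvalue with eigenvector $y_s$. Also $R'(z)y_s=0$. So (11) shows in turn that $T_0=y_s\otimes y_s$, that $T_1$ is a bounded multiple of $y_s\otimes y_s$, and that $\operatorname{Im}T_2\subset E_1$ when $s=0$.

Suppose $z\neq0$, and take $\zeta\in E^*$ vanishing on $E_1$ with $\zeta(z)=1$. The polynomial $h(s,t)=T(e+sw+tz)(\zeta,\zeta)$ has degree at most three. We have just shown that
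$$h(s,s^2)=s^4,\qquad \partial_th(s,s^2)=O(s^4),\qquad \partial_t^2h(0,0)=0 .$$
The first condition gives $h=t^2+(t-s^2)(\alpha+\beta s+\gamma t)$. The second gives $\alpha=\beta=0$ and $\gamma=-2$. Then $h(0,t)=-t^2$, which contradicts the third.

So $z=0$, and $e+w\in\mathcal N$ for every $w$. Hence $\mathcal N$ contains its tangent space at $e$ and is equal to it. In particular $E_1$ does not depend on $m$, and $Y$ takes its values in $E_1$.

*Step 3: the projection $\Pi$ is constant.* Let $u,v\in E^*$ vanish on $E_1$. Then $X_u\in\ker\Pi$, so
$$NX_u=0,\qquad\bar\lambda(X_u)=0,\qquad Y''(Y,X_u)=0 .$$
Differentiating the last two identities along $X_v$ gives $D_{X_v}X_u\in\ker\Pi$. By (3), $V(u,v)$ is constant on the cosets of $E_1$.

So on the coset of a generic point $m_0\in M$ we can write $X_u=n+q$, where $n=X_u(m_0)$ and $q$ is a polynomial map to $E_1\cap\ker\bar\lambda$. By (9) we have $Y''(Y,q)=gq$, hence
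$$gq=-Y''(Y,n).$$
The right-hand side has degree at most two, and on this coset $g$ has leading form $\bar\lambda^2\neq0$. So $q$ is constant, and $q=q(m_0)=0$. The leading form of $Y''(Y,n)=0$ then gives $Y''(E_1,n)=0$. Thus $\Pi(m)n=0$ for all $m$.

These vectors $n$ span $\ker\Pi(m_0)$, so $\Pi$ is constant. By Lemma 2.4, $E_1=E$.

*Step 4: the form of $V$.* Now $R(x)=\bar\lambda(x)x$ on $E$, and (10) gives $T(x)=\bar\lambda(x)\,x\otimes x$. Evaluate the terms of degree three in (7) on $(u,u)$, where $u(x)=0$. All that remains is
$$2\bar\lambda(x)A(x)(u,u)=\bar\lambda(x)A(x)(u,u).$$
So $A(x)(u,u)$ is divisible by $u(x)$ as a polynomial in $(x,u)$, and $V$ has the form (2). ∎

### 4.3. Curved boundaries

Here $\Sigma$ is curved, and we assume that Theorem 2.3 holds in dimensions less than $d$.

After shrinking $\Sigma$, its second fundamental form has constant rank $r\ge1$. The positive multiples of the affine functions $m\mapsto df(x)(m-x)$, for $x\in\Sigma$, then form a connected manifold $\mathcal D$ of dimension $r+1$. Its elements are positive on $M$. Let $\mathcal L$ be its linear span, $\mathcal T_\ell$ its tangent space at $\ell$, and $F_\ell$ the set of common zeros of the elements of $\mathcal T_\ell$. We need three facts.

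**(a)** The space $F_\ell$ contains the face $\overline M\cap\{\ell=0\}$. Indeed, for $y$ in this face, the function $\ell'\mapsto\ell'(y)$ on $\mathcal D$ is minimal at $\ell$. If $\ell$ is tangent to $\Sigma$ at $x$, then $P_x$ is carried by this face, so $\operatorname{Im}V(x)$ is parallel to $F_\ell$.

**(b)** The space $F_\ell$ has dimension $d-1-r$, like the set of points of $\Sigma$ at which $\ell$ is tangent. So this set is open in $F_\ell$, and $f$ vanishes on $F_\ell$.

**(c)** The polynomial $f$ is a polynomial in the elements of $\mathcal L$. If these have a common zero, $f$ is homogeneous about that point. Indeed, the derivative of $f$ along a vector killed by all $d\sigma$, $\sigma\in\mathcal L$, vanishes on $\Sigma$ and so is a multiple of $f$. The same holds for its derivative along the radial field.

**Lemma 4.4.** *There is an affine function $\lambda$ such that $V(\ell,\ell)=\lambda\ell^2$ for all $\ell\in\mathcal D$.*

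*Proof.* By (a) and (b), on $\Sigma$ the matrix $V$ has corank at least two and $\operatorname{tr}(Vf'')=0$. So $j\ge2$, and (5) shows that $V(df,df)=fY_f(f)$ is divisible by $f^2$.

Let $\ell\in\mathcal D$ be tangent at $x_0$. Take affine coordinates $(\ell,t,s)$ such that $(\ell,t_1,\dots,t_r)$ is a basis of $\mathcal T_\ell$. Near $x_0$, the piece $\Sigma$ is a graph $\ell=q(t,s)$, with $q$ comparable to $|t|^2$.

Let $m\in M$ be close to $x_0$, and let $x\in\Sigma$ have the same coordinates $t,s$. Put $\delta=\ell(m)$, so that $|m-x|$ and $|t|^2$ are $O(\delta)$. Let $\ell_x\in\mathcal D$ be tangent at $x$, with coefficient $1$ on the coordinate $\ell$. Then $\ell-\ell_x=O(|t|)$, so
$$\ell=\ell_x+\tau+O(|t|^2),\qquad\tau\in\mathcal T_{\ell_x},\quad\tau=O(|t|).$$
Up to $O(\delta)$, the form $d\ell_x$ is a bounded multiple of $df(m)$, so $V(m)(\ell_x,\ell_x)=O(\delta^2)$. By (a) we have $V(x)\,d\tau=0$, so $V(m)(\tau,\tau)=O(\delta|t|^2)$. The triangle inequality for $V(m)$ now gives $V(\ell,\ell)=O(\ell^2)$ on $M$ near $x_0$.

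Apply this bound at the points $(\varepsilon^2\ell,\varepsilon t,s)$ with $\varepsilon\to0$. Every monomial $\ell^at^bs^c$ of $V(\ell,\ell)$ must satisfy $2a+|b|\ge4$. Since the degree is at most three,
$$V(\ell,\ell)=\ell p,\qquad p\equiv\beta(t)\pmod\ell,\tag{12}$$
where $\beta$ is a quadratic form.

Differentiating $V(\ell,\ell)=\ell p$ along $\mathcal D$ gives $X_\ell\tau\equiv\frac12\tau p\pmod\ell$ for all $\tau\in\mathcal T_\ell$. Hence $X_\ell p\equiv p^2$, and
$$X_\tau V(\ell,\ell)\equiv\tfrac12\tau p^2,\qquad X_\ell V(\ell,\tau)\equiv\tfrac34\tau p^2 .$$
These are equal by (3), so $\ell$ divides $p$. Thus $V(\ell,\ell)=\lambda_\ell\ell^2$ with $\lambda_\ell$ affine.

Finally, consider the pairs $([\ell],\lambda)$ such that $V(\ell,\ell)=\lambda\ell^2$, where $\ell\neq0$ and $\lambda$ are complex affine functions, and $\ell$ is taken up to a scalar. They form a closed analytic set on which the coefficients of $\lambda$ are bounded. This set is therefore compact, and $\lambda$ is constant on its connected components. So $\lambda_\ell$ does not depend on $\ell\in\mathcal D$. ∎

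**Lemma 4.5.** *The function $\lambda$ is constant.*

*Proof.* For $\sigma,\sigma'\in\mathcal L$, let $W(\sigma,\sigma')=V(\sigma,\sigma')-\lambda\sigma\sigma'$. By Lemma 4.4, $W(\ell,\tau)=0$ for $\tau\in\mathcal T_\ell$. So $X_\tau V(\ell,\ell)=X_\ell V(\ell,\tau)$ reduces to $\ell\,V(\lambda,\tau)=\tau\,V(\lambda,\ell)$.

This means that $g=V(\lambda,\ell)/\ell$ does not depend on $\ell\in\mathcal D$. It is then a polynomial of degree at most two. By (8) and linearity,
$$X_\lambda\sigma=g\sigma,\qquad X_\sigma g=\big(V(\lambda,\lambda)+\lambda g\big)\sigma\qquad(\sigma\in\mathcal L).$$
Substituting in $X_\lambda V(\sigma,\sigma')=X_\sigma(g\sigma')$ and in $X_\ell V(\ell,\sigma)=X_\sigma(\lambda\ell^2)$, we obtain
$$X_\lambda W=gW,\qquad X_\ell W(\ell,\sigma)=\lambda\ell\,W(\ell,\sigma).\tag{13}$$

Suppose that $\lambda$ is not constant, so that $g\ne0$. Then $1\notin\mathcal L$, so the elements of $\mathcal L$ have a common zero, which we take as the origin. By (c), $f$ is homogeneous of degree $\nu\ge2$, and $X_\lambda f=\nu gf$. We distinguish two cases.

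*First, suppose that $f$ divides $g$.* Then $\nu=2$ and $g=cf$ with $c\neq0$. Applying $d\lambda$ to the last identity of (8) gives $f\circ X_\ell=cf^2\ell^2$. At a point where $\lambda=0$, we have $X_\ell\tau=\lambda\ell\tau=0$ for all $\tau\in\mathcal T_\ell$. So the value of $X_\ell$ lies in $F_\ell$, where $f$ vanishes. Hence $\lambda$ divides $f\ell$ for every $\ell\in\mathcal D$, which is impossible.

*Secondly, suppose that $f$ does not divide $g$.* Let $x\in\Sigma$ with $g(x)\ne0$. Since $x$ is a smooth point of $f=0$, some $\ell\in\mathcal D$ does not vanish at $x$. Then $V(x)(\lambda,\ell)\ne0$, so $\lambda$ and $\ell$ are not constant on $E_x$.

We restrict everything to $E_x$. By Proposition 2.7 and the induction hypothesis, $E_x$ has a decomposition with vector coordinates $x_1,x_2,\dots$ such that $V=\bigoplus V_i(x_i)$ and $T=\sum\lambda_i(x_i)\,x_i\otimes x_i$. With bars denoting linear parts, we get
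$$\bar\lambda\,\bar\ell^{\,2}=\sum_i\lambda_i(x_i)\,\bar\ell(x_i)^2 .$$
Take a vector $a$ in one factor, say the first, where this is nonzero, and $b$ in another factor. The value at $a+tb$ is a nonzero multiple of $(1+\beta t)(1+\alpha t)^2$, where $\alpha=\bar\ell(b)/\bar\ell(a)$ and $\beta=\bar\lambda(b)/\bar\lambda(a)$. It has no terms in $t$ or $t^2$, so $\alpha=\beta=0$.

This applies to each $\ell\in\mathcal D$ that is not constant on $E_x$. So $\lambda$, $g$, $W$ and the elements of $\mathcal L$ depend only on $x_1$, and $\lambda_1=\bar\lambda$. The leading forms of $X_\lambda$ and $g$ are then $\bar\lambda^2x_1$ and $\bar\lambda^2$. Hence, for a polynomial $F$ and a constant $n$,
$$X_\lambda F=ngF\ \text{ and }\ F\ne0\ \text{ on }E_x\quad\Longrightarrow\quad n=\deg_{x_1}F.\tag{14}$$

Let $\ell,\ell'\in\mathcal D$ and $w=W(\ell,\ell')$. By (13) and (14), $w$ is affine on $E_x$, and
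$$V(\lambda,w)=gw,\qquad V(\ell,w)=\lambda\ell w,\qquad V(\ell',w)=\lambda\ell'w .$$
Substituting in $X_wV(\ell,\ell')=X_\ell V(\ell',w)$ gives $V(w,w)=\lambda w^2$. So the form $\ell\,dw-w\,d\ell$ has norm zero for $V$, and it vanishes on $E_x$. The same holds with $\ell'$. If $w\ne0$, then $\ell$ and $\ell'$ are proportional on $E_x$, and $w$ is a multiple of $W(\ell,\ell)=0$. So $w=0$ on $E_x$.

We now let $x$ vary. We have shown that $W=f\widetilde W$, where $\widetilde W$ has degree at most one. By (13), $X_\lambda\widetilde W=(1-\nu)g\widetilde W$. Since $1-\nu<0$, (14) shows that $\widetilde W$ also vanishes at these points $x$, so $\widetilde W=0$. Then $V(\sigma,\sigma')=\lambda\sigma\sigma'$ has rank one on $\mathcal L$. This contradicts the positivity of $V$, because the $d\sigma$ span a space of dimension at least two. ∎

**Proposition 4.6.** *If $\Sigma$ is curved, then $T=0$.*

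*Proof.* By the two lemmas, $V(\ell,\ell)=\lambda\ell^2$ with a constant $\lambda>0$. By (8), the field $X_\ell/\ell$ has straight trajectories. More precisely, let $m\in M$, $z=X_\ell(m)/(\lambda\ell(m))$ and $m_t=m+(t-1)z$. Then $\ell(m_t)=t\ell(m)$ and $X_\ell(m_t)=\lambda\ell(m)t^2z$. So
$$\lambda\ell(m)\,t^2\,\frac{d}{dt}\log f(m_t)=Y_f(\ell)(m_t).$$
The right-hand side is a polynomial in $t$, so $f(m_t)=t^nf(m)$ for some integer $n$. Thus $Y_f(\ell)=n\lambda\ell$ at $m$, and by continuity $n$ depends neither on $m$ nor on $\ell$.

With $\rho=n\lambda$, we get $Y_f(\sigma)=\rho\sigma$ for all $\sigma\in\mathcal L$. Here $\rho\ne0$, since $V(df,df)\ne0$. By Lemma 4.2, we can choose the origin so that $Y_f=\rho x$. The elements of $\mathcal L$ are then linear, and $f$ is homogeneous by (c).

Let $\Phi=-(\log f)''/\rho$, which is homogeneous of degree $-2$. Equation (4) gives $D_x(V^{-1})=-V^{-1}-\Phi$, so $V^{-1}-\Phi$ is homogeneous of degree $-1$. Fix $x\in M$ and a basis in which $V(x)=I$ and $\Phi(x)=\operatorname{diag}(\phi_i)$. Then
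$$V(tx)=\operatorname{diag}\Big(\frac{t^2}{\phi_i+(1-\phi_i)t}\Big)=O(t^2)\qquad(t\to\infty).$$
So $T$ vanishes on $M$. ∎

### 4.4. The classification

*Proof of Theorem 2.3.* Wishart families have quadratic variance functions, so the condition is sufficient. For the converse, we use induction on $d$ and may assume that the family is irreducible. If $M=E$, then $T=0$. Otherwise, Propositions 4.3 and 4.6 show that $T=0$ or that the family is simple cubic. When $T=0$, Proposition 3.1 concludes. ∎

It remains to compare (2) with the class of [6]. Let $\mathcal A$ be the space of affine functions on $E$, and $\mathcal H=\{\theta-k(\theta):\theta\in\Theta\}\subset\mathcal A$. The action of $GL_{d+1}(\mathbb R)$ in [6] amounts to linear changes of coordinates in $\mathcal A$. The hypersurfaces below are those of the negative multinomial, hyperbolic and Poisson–Gaussian families of [3]. The list is not new, and also occurs in work of Dadok and Yang [4].

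**Proposition 4.7.** *For an irreducible cubic family that is not a Wishart family, $\mathcal H$ is affinely equivalent to an open subset of one of the $d+3$ hypersurfaces*
$$\sum_{i=0}^de^{x_i}=1,\qquad\sum_{i=1}^de^{x_i}=\cos x_0,\qquad\sum_{i=1}^re^{x_i}+\sum_{i=r+1}^dx_i^2=x_0\quad(0\le r\le d).$$

*Proof.* We first write $\mathcal H$ locally as the graph of $-\psi$, where $\psi''$ is positive definite and equal to $a\,\psi'\otimes\psi'$ plus an affine function of $\psi'$. If $T=0$, take $\psi=k$. Otherwise, let $\ell$ be as in Proposition 4.3.

By (2), there is a symmetric bilinear map $\beta:\mathcal A\times\mathcal A\to\mathcal A$ such that $V(m)(b,b)=\beta(b,b)(m)$ whenever $b(m)=0$. Since $X_\ell$ vanishes on $\ell=0$, we have $\beta(\ell,b)=\alpha b+\gamma(b)\ell$, with $\alpha$ constant and $\gamma$ linear.

Write $\mathcal H=\{u-\psi(u)\ell\}$, with $u$ in a complement of $\ell$. The tangent vectors $b=v-\psi'(v)\ell$ vanish at the corresponding mean $m$. Differentiating $\int e^{u-\psi(u)\ell}d\mu=1$ twice gives $\psi''(v,v)=\beta(b,b)(m)/\ell(m)$, which has the required form.

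Normalize so that $\psi(0)=0$, $\psi'(0)=0$ and $\psi''=I+B(\psi')+a\,\psi'\otimes\psi'$. If $a=0$, the symmetry of $\psi^{(4)}$ shows that the symmetric matrices $B(u)$ commute. Diagonalizing them separates the variables and gives the third equation.

If $a\neq0$, the function $F=e^{-a\psi}$ satisfies $\partial_u\partial_vF=\partial_{B(u)v}F-a\langle u,v\rangle F$. So $\mathbb R[\partial]/\operatorname{Ann}F$ is a commutative algebra of dimension $d+1$. With $\varepsilon(p)=(pF)(0)$, the form $\varepsilon(pq)$ has matrix $\operatorname{diag}(1,-aI)$, and $\mathcal H$ has the equation $\varepsilon(e^z)=1$.

This algebra is an orthogonal product of local algebras. A factor other than $\mathbb R$ contains an isotropic vector, so there is at most one, and it is Lorentzian. It is either $\mathbb C$, or $\mathbb R\oplus\mathfrak n$ with $\mathfrak n$ nilpotent, since other cases give an isotropic plane. In the second case, $\mathfrak n$ acts on the definite space $\mathfrak n/\mathfrak n^\perp$ by nilpotent self-adjoint maps, so $\mathfrak n^3=0$. Expanding $\varepsilon(e^z)=1$, and dividing by one exponential if needed, gives the three equations. ∎

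## Conclusion

Theorem 2.3 shows that the constructions of Casalis and Hassairi account for all cubic variance functions. We have not discussed which affine images of the hypersurfaces in Proposition 4.7 come from positive measures. This question lies within the simple cubic class, for which we refer to [6, 7].

The bound on the degree cannot be raised. For a normal variable $Z$ with arbitrary mean and variance, the laws of $(Z,Z^2)$ form an irreducible family with
$$V(x,y)=\begin{pmatrix}y-x^2&2x(y-x^2)\\2x(y-x^2)&2y^2-2x^4\end{pmatrix}.$$
Its domain of means has a curved boundary, although it is not a Wishart family. The term $x^4$ is exactly the kind of monomial that the degree excludes in (12). It would be interesting to know which curved boundaries occur in degree four.
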